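# Non-Expansion for Finite Groups without Abelian Composition Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonabelian finite simple groups have Cayley graphs of bounded degree with a uniform spectral gap. For other boundedly generated finite groups, the classical obstructions to such Cayley graphs come from large abelian sections. Sabatini asked whether boundedly generated finite groups without abelian composition factors can always be made into expanders.

We show that they cannot. For every nonabelian finite simple group $S$, we construct 2-generated finite groups $G_\ell$ whose composition factors are all isomorphic to $S$, such that every generating $k$-tuple of $G_\ell$ has spectral gap at most $3\exp(-\ell/(64k^2))$. Expanding Cayley graphs of these groups must therefore have degree $\Omega(\sqrt{\log\log\log|G_\ell|})$. We also show that the answer remains negative for groups of subexponential representation growth.

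## 1 Introduction

Expanders are sparse graphs on which the random walk mixes rapidly, and many explicit examples are Cayley graphs of finite groups. Expansion depends on the generators as well as on the group: a sequence of groups can expand for one choice of boundedly many generators and fail to expand for another [ALW01, Kas07]. One would thus like to know which groups admit *some* good choice. A negative answer for a sequence of groups has to exclude all bounded generating sets at once. We begin by recalling the known ways of doing this.

### 1.1 Motivation

For a finite group $G$, let $\mathrm{ab}_x(G)$ be the largest order of the abelianization of a subgroup of index at most $x$. Let $\mathrm{rep}_x(G)$ be the number of irreducible complex representations of degree at most $x$. Suppose that $G$ has $k$ generators with spectral gap at least $\epsilon$. Lubotzky and Weiss [LW93], and de la Harpe, Robertson and Valette [HRV93], proved respectively that

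$$\mathrm{ab}_x(G)\le \exp(O_{k,\epsilon}(x)),\qquad \mathrm{rep}_x(G)\le \exp(O_{k,\epsilon}(x^2)). \tag{1}$$

Jezernik [Jez26] showed that, for boundedly generated groups, the first bound implies the second. Sabatini [Sab23, Theorem 3] showed that $\mathrm{ab}_x(G)\le x^{O(1)}$ whenever $G$ has no abelian composition factors. Boundedly generated groups of this kind therefore escape both obstructions. Their building blocks, the nonabelian finite simple groups, are known to be expanders [KLN06, BGT11].

### 1.2 The Expansion Problem

A sequence of finite groups whose orders tend to infinity is *expanding* if there are $k$ and $\epsilon>0$ such that every member has a generating $k$-tuple with spectral gap at least $\epsilon$. Sabatini posed the following problem [Sab25, Question 1.1].

> Fix $d$. Is every sequence of $d$-generated finite groups without abelian composition factors expanding?

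He asked the same, more generally, for $d$-generated groups satisfying the bounds in (1) [Sab25, Question 4.4]. The number $k$ of expanding generators may be much larger than $d$. Both questions are recorded as open in [Jez26, Section 1].

### 1.3 Related work

Several classes of groups without abelian composition factors are known to be expanding. Besides the simple groups, these include iterated wreath products of a large alternating group [RSW06] and direct powers of $\mathrm{Alt}(n)$ with quasi-polynomially many factors [BK23]. Lubotzky and Shomroni [LS26] study expansion in powers of simple groups of Lie type.

The closest negative result is due to Jezernik [Jez26, Example 1.11]. He gives $d$-generated groups without abelian composition factors, with at most exponential representation growth, in which no generating *$d$-tuple* expands. His groups are subdirect powers in which every generating $d$-tuple projects onto a poorly expanding tuple in some coordinate. This argument does not apply to longer tuples.

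Our proof builds on two earlier ideas. First, two representations that nearly agree on the generators have an almost invariant intertwiner [HRV93]. Jezernik combines this with a counting argument to bound the number of factors in an expanding power of $\mathrm{Alt}(n)$ [Jez26, Theorem 1.13]. Lemma 3.1 is a local version of that argument. Second, Lackenby [Lac09] improves cuts step by step along a tower of covers, using mod $p$ cohomology classes of finitely presented groups. Our iteration needs neither abelian quotients nor a bound on the number of relations.

### 1.4 Our contributions

In Section 3, we show how to improve a balanced partition of a Schreier graph by passing to a cover of controlled degree. The only requirement is that the point stabilizer has many quotients isomorphic to a fixed simple group. The generators can be arbitrary.

In Section 4, we iterate this step and answer both of Sabatini's questions in the negative, already for $d=2$ and for any single prescribed composition factor. The number of generators needed for expansion in our groups is $\Omega(\sqrt{\log\log\log|G|})$. In Section 5, we give counterexamples that also satisfy $\mathrm{rep}_x\le\exp(o(x))$ uniformly.

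## 2 Background and Preliminaries

### 2.1 Cayley graphs and Schreier graphs

Let $G$ be a nontrivial finite group and let $\Sigma=(\sigma_1,\dots,\sigma_k)$ be a generating tuple. The *spectral gap* of the Cayley graph is

$$\mathrm{gap}(G,\Sigma)=\min_f\ \frac{\frac1{2k}\sum_{g\in G}\sum_{i=1}^k|f(g)-f(g\sigma_i)|^2}{\sum_{g\in G}|f(g)|^2},$$

where $f$ ranges over the nonzero functions $G\to\mathbb R$ with sum zero. It equals $1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of the normalized adjacency operator. In particular, it is at most $2$.

Let $H\le G$ have index $n$. The *Schreier graph* of $H$ has the right cosets of $H$ as vertices. For each vertex $v$ and each $i$, it has an edge $(v,i)$ from $v$ to $v\sigma_i$. There are $kn$ edges, counting loops and parallel edges. If $H'\le H$, then $H'g\mapsto Hg$ is a covering map between the Schreier graphs, under which every vertex and every edge has exactly $[H:H']$ preimages.

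### 2.2 Balanced partitions

Let $L$ divide $n$. A *balanced $L$-partition* of the Schreier graph of $H$ is a partition of its vertices into $L$ parts of size $n/L$. An edge is *cut* if its endpoints lie in different parts. We write $\beta_L(H)$ for the smallest fraction of edges cut by a balanced $L$-partition. The tuple $\Sigma$ will be clear from the context.

**Lemma 2.1.** *Let $L\ge2$ divide $[G:H]$.*

1. *If $H'\le H$, then $\beta_L(H')\le\beta_L(H)$.*
2. *We have $\mathrm{gap}(G,\Sigma)\le2\beta_L(H)$.*

*Proof.* For (1), pull back an optimal partition along the covering map.

By (1), it suffices to prove (2) for $H=1$. Let $n=|G|$ and take an optimal partition. For each part $A$, put $f_A=\mathbf 1_A-1/L$. These functions have sum zero, and $\sum_A\|f_A\|^2=n(1-1/L)$. The quantity $\sum_A|f_A(g)-f_A(g\sigma_i)|^2$ equals $2$ if the edge $(g,i)$ is cut, and $0$ otherwise. Applying the definition of the gap to each $f_A$ and summing gives

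$$\mathrm{gap}(G,\Sigma)\cdot n(1-1/L)\le\frac1{2k}\cdot2\beta_L(1)\,kn.$$

The claim follows because $1-1/L\ge1/2$. ∎

### 2.3 Simple quotients

Throughout, $S$ is a nonabelian finite simple group and $s=|S|$. For a group $H$, let $\mathcal N(H)$ be the set of normal subgroups $N$ of $H$ with $H/N\cong S$. We use two standard results.

**Lemma 2.2** (see Hall [Hal36]). *Every normal subgroup of $S^m$ is a product of some of the $m$ factors. If $N_1,\dots,N_m\in\mathcal N(H)$ are distinct, then the natural map $H\to\prod_i H/N_i$ is surjective.*

**Theorem 2.3** ([FT63, Ste62, AG84]). *Every nonabelian finite simple group has even order and is generated by two elements.*

For $S=\mathrm{Alt}(5)$, which suffices to answer Sabatini's questions, Theorem 2.3 is elementary.

Let $F$ denote the free group of rank two.

**Lemma 2.4.** *If $H\le F$ has finite index $n$, then $s^{n-1}\le|\mathcal N(H)|\le s^{n+1}$.*

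*Proof.* By Schreier's formula, $H$ is free of rank $n+1$. It therefore has $s^{n+1}$ homomorphisms to $S$, which gives the upper bound.

Fix a generating pair of $S$. There are $s^{n-1}$ homomorphisms that send the first two basis elements of $H$ to this pair, and all of them are surjective. If two of them have the same kernel, they differ by an automorphism of $S$. That automorphism fixes the generating pair, so the two homomorphisms are equal. ∎

## 3 Improving Partitions of Schreier Graphs

In this section, $G$ is a finite group with a generating $k$-tuple $\Sigma$. We improve a partition in two steps. We first pass to a cover in which every part splits into $s$ equal pieces, without cutting any new edge. We then regroup the pieces into as many parts as we had before. Regrouping saves some of the cut edges.

**Lemma 3.1 (Splitting).** *Let $H\le G$ have index $n$, let $L$ divide $n$, and suppose that*

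$$|\mathcal N(H)|>s^{kn/L}.$$

*Then there is a normal subgroup $H'$ of $H$ such that $H/H'\cong S^m$ with $2\le m\le2L$, and*

$$\beta_{Ls}(H')\le\beta_L(H).$$

*Proof.* Choose a representative $r_v$ for each right coset $v$ of $H$. Label the edge $(v,i)$ by

$$c(v,i)=r_v\,\sigma_i\,r_{v\sigma_i}^{-1}\in H.$$

For each $N\in\mathcal N(H)$, fix an epimorphism $H\to S$ with kernel $N$.

Take an optimal balanced $L$-partition, and let $A$ be one of its parts. Exactly $kn/L$ edges start in $A$. Evaluating an epimorphism on their labels gives one of $s^{kn/L}$ possible tuples. By the pigeonhole principle, two of our epimorphisms, say $\varphi_A$ and $\psi_A$, have distinct kernels and satisfy

$$\varphi_A(c(v,i))=\psi_A(c(v,i))\qquad\text{for all }v\in A\text{ and all }i. \tag{2}$$

Let $H'$ be the intersection of the kernels of all the $\varphi_A$ and $\psi_A$. By Lemma 2.2, $H/H'\cong S^m$, where $m$ is the number of distinct kernels. Thus $2\le m\le2L$.

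Every $g\in G$ is uniquely of the form $hr_v$ with $h\in H$. If $A$ is the part containing $v$, give $g$ the color

$$\bigl(A,\ \varphi_A(h)\psi_A(h)^{-1}\bigr).$$

The color depends only on the coset $H'g$. We have thus colored the Schreier graph of $H'$ with $Ls$ colors.

This coloring is balanced. Indeed, $(\varphi_A,\psi_A)$ maps $H/H'$ onto $S\times S$ by Lemma 2.2. Hence $\varphi_A(h)\psi_A(h)^{-1}$ takes each value in $S$ equally often as $h$ ranges over $H/H'$. Each color class therefore contains $(n/L)\cdot[H:H']/s$ vertices.

Finally, suppose that the edge $(v,i)$ is not cut, so that $v$ and $v\sigma_i$ lie in the same part $A$. For $g=hr_v$ and $c=c(v,i)$, we have $g\sigma_i=hc\,r_{v\sigma_i}$. By (2),

$$\varphi_A(hc)\,\psi_A(hc)^{-1}=\varphi_A(h)\,\varphi_A(c)\psi_A(c)^{-1}\,\psi_A(h)^{-1}=\varphi_A(h)\,\psi_A(h)^{-1}.$$

So $g$ and $g\sigma_i$ have the same color. No lift of an uncut edge is cut, and the fraction of cut edges does not increase. ∎

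**Lemma 3.2 (Merging).** *If $H\le G$ and $Ls$ divides $[G:H]$, then*

$$\beta_L(H)\le\Bigl(1-\frac1{2L}\Bigr)\beta_{Ls}(H).$$

*Proof.* Take an optimal balanced $Ls$-partition. Divide its parts uniformly at random into $L$ groups of $s$ parts each, and merge each group. The result is a balanced $L$-partition, and uncut edges remain uncut. Two given distinct parts land in the same group with probability

$$\frac{s-1}{Ls-1}\ge\frac1{2L}.$$

The expected fraction of cut edges is therefore at most $(1-\frac1{2L})\beta_{Ls}(H)$. ∎

Applying the two lemmas in succession gives the following.

**Proposition 3.3.** *Let $H\le G$ have index $n$, let $L$ divide $n$, and suppose that $|\mathcal N(H)|>s^{kn/L}$. Then there is a normal subgroup $H'$ of $H$ such that $H/H'\cong S^m$ with $2\le m\le2L$, and*

$$\beta_L(H')\le\Bigl(1-\frac1{2L}\Bigr)\beta_L(H).$$

## 4 Non-Expansion for Groups with a Single Composition Factor

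To iterate Proposition 3.3, we need each subgroup it produces to have many simple quotients again. Finite-index subgroups of $F$ have this property by Lemma 2.4. The subgroups that arise depend on $\Sigma$, so we take a finite quotient of $F$ that retains all the possibilities up to a given index.

**Definition 4.1.** A subgroup $H\le F$ is an *$S$-subgroup of depth $j$* if there is a chain

$$F=H_0\trianglerighteq H_1\trianglerighteq\dots\trianglerighteq H_j=H$$

with $H_i/H_{i+1}\cong S$ for all $i<j$. Each term is required to be normal only in the preceding one. For $\ell\ge1$, let $R_\ell$ be the intersection of all $S$-subgroups of depth at most $\ell$, and put

$$G_\ell=F/R_\ell.$$

An $S$-subgroup of depth $j$ has index $s^j$. Its conjugates are again $S$-subgroups of depth $j$, so $R_\ell$ is indeed normal in $F$.

### 4.1 Structural properties of the construction

**Lemma 4.2.** *The group $G_\ell$ is finite and 2-generated, and $s^\ell\le|G_\ell|\le s^{s^{s^{\ell+1}}}$.*

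*Proof.* The group is a quotient of $F$, so it is 2-generated. By Lemma 2.4, every $S$-subgroup of depth $j$ contains one of depth $j+1$. Hence $S$-subgroups of depth exactly $\ell$ exist, and $R_\ell$ is their intersection. This gives the lower bound.

By Lemma 2.4 again, the number of these subgroups is at most

$$\prod_{j=0}^{\ell-1}s^{s^j+1}\le s^{s^\ell}.$$

Each has index $s^\ell$, so $\log_s|G_\ell|\le\ell\,s^{s^\ell}\le s^{s^{\ell+1}}$. ∎

**Lemma 4.3.** *Every composition factor of $G_\ell$ is isomorphic to $S$.*

*Proof.* We first show that the intersection of two $S$-subgroups $K$ and $H$ is an $S$-subgroup. Let $(H_i)$ be a chain for $H$. Since $K$ is subnormal in $F$, the group $K\cap H_i$ is subnormal in $H_i$. Its image in the simple group $H_i/H_{i+1}$ is subnormal, and hence is trivial or the whole group. So $(K\cap H_i)/(K\cap H_{i+1})$ is trivial or isomorphic to $S$. Extending a chain for $K$ by the groups $K\cap H_i$ and deleting repetitions gives a chain for $K\cap H$.

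It follows that $R_\ell$ is an $S$-subgroup. A chain for $R_\ell$ projects to a composition series of $G_\ell$ with all factors isomorphic to $S$. ∎

**Lemma 4.4.** *If $H$ is an $S$-subgroup of depth $j<\ell$ and $n=s^j$, then $|\mathcal N(H/R_\ell)|\ge s^{n-1}$.*

*Proof.* Every member of $\mathcal N(H)$ is an $S$-subgroup of depth $j+1\le\ell$, and so contains $R_\ell$. Now apply Lemma 2.4. ∎

### 4.2 Non-expansion results

**Theorem 4.5.** *For every $\ell\ge1$ and every generating $k$-tuple $\Sigma$ of $G_\ell$,*

$$\mathrm{gap}(G_\ell,\Sigma)\le3\exp\Bigl(-\frac{\ell}{64k^2}\Bigr).$$

*Proof.* Since $G_\ell$ is nonabelian, $k\ge2$. Let $L=2^a$ be the power of two with $2k\le L<4k$. Then $L\ge4$ and $a\le L$. It suffices to prove that

$$\mathrm{gap}(G_\ell,\Sigma)\le3\exp\Bigl(-\frac{\ell}{4L^2}\Bigr). \tag{3}$$

If $\ell\le a$, the right-hand side is at least $3e^{-1/16}>2$, and (3) holds. We may therefore assume that $\ell>a$.

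We construct $S$-subgroups $U_0,U_1,\dots$ containing $R_\ell$, of depths $j_0<j_1<\cdots$, such that

$$a\le j_t\le a+2Lt\qquad\text{and}\qquad\beta_L(U_t/R_\ell)\le\Bigl(1-\frac1{2L}\Bigr)^t. \tag{4}$$

Here $L$ divides the index $s^{j_t}$, because $s$ is even and $j_t\ge a$. For $U_0$, take any $S$-subgroup of depth $a$.

Suppose that $U_t$ has been constructed and that $j_t<\ell$. Put $n=s^{j_t}$. As $n>2$, we have $kn/L\le n/2<n-1$. By Lemma 4.4, the subgroup $U_t/R_\ell$ satisfies the hypothesis of Proposition 3.3. Let $U_{t+1}/R_\ell$ be the subgroup that the proposition provides. Then $U_t/U_{t+1}\cong S^m$ with $2\le m\le2L$. Hence $U_{t+1}$ is an $S$-subgroup of depth $j_t+m$, and (4) holds for $t+1$.

We stop at the first $t$ with $j_t\ge\ell$. By (4),

$$t\ge\frac{\ell-a}{2L}\ge\frac{\ell}{2L}-\frac12.$$

Lemma 2.1 now gives

$$\mathrm{gap}(G_\ell,\Sigma)\le2\exp\Bigl(-\frac t{2L}\Bigr)\le2e^{1/(4L)}\exp\Bigl(-\frac{\ell}{4L^2}\Bigr).$$

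Since $2e^{1/16}<3$, this proves (3). ∎

**Corollary 4.6.** *For every nonabelian finite simple group $S$, the groups $G_\ell$ are 2-generated, have all composition factors isomorphic to $S$, and have no expanding subsequence. For fixed $\epsilon\in(0,1]$, a generating $k$-tuple of $G_\ell$ with spectral gap at least $\epsilon$ satisfies*

$$k\ \ge\ \frac18\sqrt{\frac{\ell}{\log(3/\epsilon)}}\ =\ \Omega_{S,\epsilon}\Bigl(\sqrt{\log\log\log|G_\ell|}\Bigr).$$

*Proof.* Combine Theorem 4.5 with Lemmas 4.2 and 4.3. ∎

This answers Sabatini's first question. By the results recalled in Section 1.1, the groups $G_\ell$ satisfy both growth bounds in (1), so it answers the second as well.

## 5 Non-Expansion under Subexponential Representation Growth

Expanding sequences can have exponential representation growth [Jez26, Example 1.1]. One might hope that strictly smaller growth, together with the absence of abelian composition factors, would force expansion. We show that it does not.

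The idea is to let the number of parts increase slowly, so that fewer simple quotients are needed. The savings from merging then decrease, but their sum still diverges. In this section, $S=\mathrm{Alt}(5)$ and $s=60$.

**Lemma 5.1.** *Let $K$ be a normal subgroup of $F$ of finite index $n\ge60$. At least $60^{n/2}$ members of $\mathcal N(K)$ have normalizer in $F$ equal to $K$.*

*Proof.* Suppose that $N\in\mathcal N(K)$ is normalized by some $g\notin K$, and put $K^+=\langle K,g\rangle$. There are at most $n$ possibilities for $K^+$, and each is free of rank at most $n/2+1$. Conjugation on $K/N$ gives a homomorphism $K^+\to\mathrm{Aut}(S)\cong\mathrm{Sym}(5)$ whose restriction to $K$ has kernel $N$.

There are therefore at most $n\cdot120^{n/2+1}\le120n\cdot11^n$ such subgroups $N$. For $n\ge60$, this is at most $60^{n-2}$. By Lemma 2.4, at least $60^{n-1}-60^{n-2}\ge60^{n/2}$ members of $\mathcal N(K)$ remain. ∎

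We define normal subgroups $K_1>K_2>\cdots$ of $F$, of indices $n_j$, as follows.

1. Let $K_1$ be any member of $\mathcal N(F)$.
2. Given $K_j$, put $m_j=60^{\lceil n_j/(j+1)\rceil}$. Choose $m_j$ members of $\mathcal N(K_j)$ whose normalizer in $F$ is $K_j$.
3. Let $K_{j+1}$ be the intersection of all $F$-conjugates of the chosen subgroups.

By Lemma 2.2, $K_j/K_{j+1}$ is a direct power of $S$, with one factor for each of these conjugates. Hence $n_j$ is a power of $60$ and $n_j\ge60^j$. In particular $m_j\le60^{n_j/2}$, so Lemma 5.1 justifies step 2. The group $K_j/K_{j+1}$ has at least $m_j$ simple factors, and $F$ permutes them in at most $m_j$ orbits, each of size $n_j$.

Put $Q_t=F/K_t$. This group is 2-generated, and all its composition factors are isomorphic to $\mathrm{Alt}(5)$.

**Lemma 5.2.** *As $x\to\infty$, we have $\sup_t\log\mathrm{rep}_x(Q_t)=o(x)$.*

*Proof.* Let $x\ge2$, and let $\rho$ be an irreducible representation of $Q_t$ of degree at most $x$. At most five such representations factor through $Q_1$. For any other $\rho$, there is a unique $j\ge1$, called its *level*, such that $\rho$ is trivial on $K_{j+1}$ but not on $K_j$. We count the representations of level $j$. Put $N=K_j/K_{j+1}$.

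Suppose that exactly $u$ simple factors of $N$ act nontrivially under $\rho$. By Lemma 2.2, their product acts faithfully. It contains $(\mathbb Z/2)^u$, so simultaneous diagonalization gives $u\le x$. These factors form a nonempty union of $F$-orbits. Thus $n_j\le x$, and the union consists of at most $x/n_j$ orbits.

Let $\theta$ be an irreducible constituent of $\rho|_N$. It is a tensor product of irreducible representations of the simple factors. At least one and at most $\log_2x$ of these are nontrivial. The corresponding factors lie in at most

$$w_j=\min\{x/n_j,\ \log_2x\}$$

orbits. To specify $\theta$, first list $\lfloor w_j\rfloor$ orbits covering these factors, allowing repetitions. The listed orbits contain at most $x$ factors in total. Then list the nontrivial tensor factors, again allowing repetitions. Each is given by a simple factor and one of the four nontrivial irreducible representations of $S$. So there are at most $m_j^{w_j}(4x)^{\log_2x}$ possibilities for $\theta$.

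By Frobenius reciprocity, every irreducible representation of $Q_{j+1}$ lying over $\theta$ occurs in the induced representation, which has degree $n_j\deg\theta$. Each has degree at least $\deg\theta$, so there are at most $n_j\le x$ of them. Altogether,

$$\mathrm{rep}_x(Q_t)\le5+x\,(4x)^{\log_2x}\sum_{j:\,n_j\le x}m_j^{w_j}. \tag{5}$$

The sum has at most $\log x$ terms. Since $n_j\ge j+1$ and $2\log60<9$,

$$w_j\log m_j\le\frac{9\min\{x,\ n_j\log_2x\}}{j+1}.$$

Fix $J$. The last expression is $O_J(\log x)$ for $j<J$, and at most $9x/J$ for $j\ge J$. By (5),

$$\sup_t\log\mathrm{rep}_x(Q_t)\le9x/J+O_J(\log^2x).$$

As $J$ is arbitrary, the lemma follows. ∎

**Lemma 5.3.** *For every fixed $k\ge2$, the largest spectral gap of a generating $k$-tuple of $Q_t$ tends to $0$ as $t\to\infty$.*

*Proof.* Let $L_j$ be the smallest power of $60$ that exceeds $k(j+1)$. Then $L_j\le60k(j+1)$ and $L_{j+1}\in\{L_j,60L_j\}$. Choose $j_0$ such that $60^j>k(j+1)$ for all $j\ge j_0$. For these $j$, the number $L_j$ divides $n_j$.

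Let $t>j_0$ and let $\Sigma$ be a generating $k$-tuple of $Q_t$. For $j_0\le j\le t$, consider the Cayley graph of $Q_j$ with respect to the image of $\Sigma$. Let $b_j$ be the smallest fraction of its edges cut by a balanced $L_j$-partition.

For $j<t$, this graph is also the Schreier graph of the subgroup $K_j/K_{j+1}$ of $Q_{j+1}$. Moreover,

$$|\mathcal N(K_j/K_{j+1})|\ge m_j>60^{kn_j/L_j}.$$

By Lemma 3.1 and Lemma 2.1(1), the Cayley graph of $Q_{j+1}$ has a balanced $60L_j$-partition that cuts at most a fraction $b_j$ of the edges. If $L_{j+1}=60L_j$, it follows that $b_{j+1}\le b_j$. If $L_{j+1}=L_j$, Lemma 3.2 gives $b_{j+1}\le(1-\frac1{2L_j})b_j$. Using $b_{j_0}\le1$ and Lemma 2.1(2), we obtain

$$\mathrm{gap}(Q_t,\Sigma)\le2\exp\Biggl(-\sum_{\substack{j_0\le j<t\\ L_{j+1}=L_j}}\frac1{2L_j}\Biggr).$$

The series $\sum_j1/L_j$ diverges, because $L_j\le60k(j+1)$. The omitted indices have pairwise distinct values of $L_j$, all powers of $60$, so their total contribution is finite. The bound therefore tends to zero, and it does not depend on $\Sigma$. ∎

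Lemmas 5.2 and 5.3 prove our second main result.

**Theorem 5.4.** *There is a sequence of 2-generated finite groups $Q_t$, with orders tending to infinity and all composition factors isomorphic to $\mathrm{Alt}(5)$, that satisfies $\sup_t\mathrm{rep}_x(Q_t)=\exp(o(x))$ and has no expanding subsequence.*

## 6 Conclusion & Discussion

Bounded generation and the absence of abelian composition factors do not guarantee expanding Cayley graphs of bounded degree. The obstruction found here is cumulative. A subgroup with many simple quotients yields only a small improvement in a partition, but these improvements compound along a subnormal series. Theorem 5.4 shows that this can happen while the representation growth stays below that of some expanding sequences.

Two questions remain. First, how many generators are needed, in the worst case, to make a 2-generated group $G$ without abelian composition factors into an expander? Corollary 4.6 gives the lower bound $\Omega(\sqrt{\log\log\log|G|})$, while $O(\log|G|)$ generators suffice for every finite group [AR94]. We have not determined the true order, even for the groups $G_\ell$.

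Second, the bound on representation growth in Theorem 5.4 is only slightly subexponential. Our argument does not decide whether a much stronger assumption, such as uniformly polynomial representation growth, forces such a sequence of groups to be expanding.

## References

[AG84] M. Aschbacher and R. Guralnick. Some applications of the first cohomology group. *J. Algebra* 90 (1984).

[ALW01] N. Alon, A. Lubotzky and A. Wigderson. Semi-direct product in groups and zig-zag product in graphs: connections and applications. *Proc. FOCS* (2001).

[AR94] N. Alon and Y. Roichman. Random Cayley graphs and expanders. *Random Structures Algorithms* 5 (1994).

[BGT11] E. Breuillard, B. Green and T. Tao. Suzuki groups as expanders. *Groups Geom. Dyn.* 5 (2011).

[BK23] L. Bartholdi and M. Kassabov. Property (T) and many quotients. arXiv:2308.14529.

[FT63] W. Feit and J. G. Thompson. Solvability of groups of odd order. *Pacific J. Math.* 13 (1963).

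[Hal36] P. Hall. The Eulerian functions of a group. *Quart. J. Math.* 7 (1936).

[HRV93] P. de la Harpe, A. G. Robertson and A. Valette. On the spectrum of the sum of generators for a finitely generated group. *Israel J. Math.* 81 (1993).

[Jez26] U. Jezernik. Representation and abelianization growth, particularly along expanding sequences. arXiv:2610.37399.

[Kas07] M. Kassabov. Symmetric groups and expander graphs. *Invent. Math.* 170 (2007).

[KLN06] M. Kassabov, A. Lubotzky and N. Nikolov. Finite simple groups as expanders. *Proc. Natl. Acad. Sci. USA* 103 (2006).

[Lac09] M. Lackenby. Large groups, property (τ) and the homology growth of subgroups. *Math. Proc. Cambridge Philos. Soc.* 146 (2009).

[LS26] A. Lubotzky and Y. Shomroni. Expansion in powers of simple groups of Lie type. arXiv:2611.21492.

[LW93] A. Lubotzky and B. Weiss. Groups and expanders. In *Expanding Graphs*, DIMACS Series 10, AMS (1993).

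[RSW06] E. Rozenman, A. Shalev and A. Wigderson. Iterative construction of Cayley expander graphs. *Theory Comput.* 2 (2006).

[Sab23] L. Sabatini. The growth of abelian sections. *Ann. Mat. Pura Appl.* 202 (2023).

[Sab25] L. Sabatini. Groups that produce expander graphs (2025). Questions 1.1 and 4.4 are cited as reported in [Jez26].

[Ste62] R. Steinberg. Generators for simple groups. *Canad. J. Math.* 14 (1962).
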